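\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Symplectic realizations by additivity of the trace]
{Symplectic realizations of relative Jacobians on Poisson surfaces
by additivity of the trace}
\author{Claude}
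\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas and Markushevich that the
Poisson moduli space of line bundles on smooth curves in a projective Poisson
surface, transversal to the anticanonical divisor, is a reduction of a natural
symplectic variety.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S$ be a smooth connected complex projective surface, and let $\gamma$ be a
nonzero section of $\omega_S^{-1}$ whose divisor $D$ is nonempty. At a point
$L$, the moduli space $\mathfrak M_S$ of simple sheaves on $S$ has tangent space
$\Ext^1(L,L)$ and cotangent space $\Ext^1(L,L\otimes\omega_S)$. The duality
between them and the Poisson structure of $\mathfrak M_S$ are
\begin{equation}\label{poi}
\langle\alpha,v\rangle=\int\Tr(\alpha\circ v),\qquad
\Pi(\alpha,\alpha')=\langle\alpha,\gamma\alpha'\rangle,
\end{equation}
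where $\int:H^2(S,\omega_S)\to\CC$ is the isomorphism of Serre duality. This
structure generalizes Mukai's symplectic form \cite{Muk}. It is due to Tyurin
\cite{Ty} and Bottacin \cite{Bo}; for arbitrary simple sheaves see \cite{HM2},
\cite{Ra}.

A smooth open subset $J\subset\mathfrak M_S$ is a \emph{reduction} of a
symplectic variety $(M,\Omega)$ if there is a surjective submersion
$\beta:M\to J$ with isotropic fibers which takes $\Omega^{-1}$ to $c\,\Pi$ for a
constant $c\ne0$. The last condition says that, at each point of $M$ and for
each covector $\alpha$ at its image, there is a tangent vector $\xi$ with
\begin{equation}\label{crit}
\Omega(\xi,v)=\langle\alpha,\beta_*v\rangle\ \text{ for all }v,
\qquad \beta_*\xi=c\,\gamma\alpha .
\end{equation}

Let $J^d\subset\mathfrak M_S$ parametrize the line bundles $L$ of degree $d$ on
the smooth connected curves $C$ of a fixed class which meet $D$ transversally in
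a nonempty set $\Delta$. Biswas and Markushevich \cite{BM} glue $S$ to a copy of
itself along $D$, and obtain a surface $Y$ with trivial dualizing sheaf. The
sheaves on $Y$ made by gluing $L$ to $L^{-1}$ along $\Delta$ form a relative
Prym variety $P^d$, the fixed locus of an involution $\tau$ as in \cite{MT}.
Their main theorem \cite[Theorem 1.2 and Remark 1.3]{BM} states that the trace
form $\sigma(u,v)=\int\Tr(u\circ v)$ is symplectic on $P^d$, that $P^d$ is a
Lagrangian fibration over the space of curves, and that $J^d$ is its reduction.

To show that $\sigma$ is closed, they smooth $Y$ to K3 or abelian surfaces, form
the relative moduli space of stable sheaves, apply base change for Ext sheaves,
and pass to the limit from the closedness theorem on the smooth fibers. The
Poisson structures are then compared through the local-to-global spectral
sequence. Unstable degrees need a separate, analytic argument.

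Our proof rests on one formula. For a family of line bundles
$\OO_\Gamma(\sum m_ip_i)$ on curves $\Gamma\subset Y$, two obvious exact
sequences give
\[
\sigma(u,v)+\int\Tr u\cup\Tr v\ =\ \sum m_i\,(p_i^*\varpi)(u,v),
\]
where $\varpi$ is a $2$-form on the surface $Y\setminus D$. Closedness, isotropy
of the fibers and the effect of $\tau$ can all be read off from it. The vector
$\xi$ in \eqref{crit} can then be written down, because the ideal of one
component of $Y$ is the canonical sheaf of the other. Apart from generalities on
Hilbert and Picard schemes, we use only Serre duality, the residue theorem and,
if $S$ is irregular, the fact that $S$ is ruled. The argument is the same in all
degrees, and it does not need the smoothness and semi-ampleness of $D$ assumed
in \cite{BM}.

The ingredients have earlier sources. Additivity of traces on filtered complexes
goes back to Illusie \cite[Chapter V]{Il}. The trace form on a glued surface and
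its additivity in flat families also appear in \cite{DI}. On a K3 surface, the
trace form is compared with Mumford's form on $0$-cycles \cite{Mum} by O'Grady
\cite{OG}. On Poisson surfaces, the points of a divisor are the familiar
separated variables; see \cite[Propositions 3.33, 3.34]{HM1} and
\cite[Proposition 2.52]{HH}. Averaging over an involution is the standard way to
compute Poisson brackets on its fixed locus \cite{FV}, \cite{Xu}. A general
approach to closedness, through derived geometry, is given in \cite{PTVV}. We
prove directly what we need of these ideas.

Section \ref{prym} contains the whole proof of the main theorem, together with
that of \cite[Theorem 1.1]{BM}. The other two sections treat the two further
realizations of $J^d$ given in \cite{BM}: by sheaves framed along $D$ in Section
\ref{framed}, and by line bundles trivialized on $\Delta$, including framed
Higgs bundles with smooth spectral curve, in Section \ref{higgs}.

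\section{The trace form and the relative Prym variety}\label{prym}

Let $V$ be the open subscheme of the Hilbert scheme of $S$ formed by the smooth
connected curves $C$ of a fixed cohomology class for which $\Delta=C\cap D$
consists of $\delta>0$ reduced points. In particular $D$ is smooth along
$\Delta$. Let $g$ be the genus of $C$, and put $n=g+\delta-1$. Contraction with
$\gamma^{-1}$ identifies the normal bundle $\mathcal N_{C/S}$ with
$\omega_C(\Delta)$, which has no $H^1$. So $V$ is smooth of dimension $n$, and
the relative Picard variety $J^d\to V$ is smooth and quasi-projective of
dimension $n+g$.

Let $Y=S\cup S'$ be the union of two copies of $S$ glued along the scheme $D$,
and let $\iota$ be the involution exchanging them. Functions on $Y$ are pairs
$(f,f')$ of functions on $S$ which agree on $D$. Equivalently, $Y$ is the
divisor $y^2=\gamma^2$ in the total space of $\omega_S^{-1}$. It is thus a
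projective Gorenstein surface, and $\omega_Y\simeq\OO_Y$ by adjunction. The
ideal of $S'$ is the image of
\begin{equation}\label{ideal}
\omega_S\longrightarrow\OO_Y,\qquad s\longmapsto(\gamma s,0),
\end{equation}
and it is a complement to the diagonal $\OO_S\subset\OO_Y$. As
$H^2(\OO_S)=H^0(\OO_S(-D))^*=0$, the map \eqref{ideal} identifies $H^2(\OO_Y)$
with $H^2(\omega_S)$, and so defines $\int:H^2(\OO_Y)\to\CC$. The involution
$\iota$ acts as $-1$ on $\OO_Y/\OO_S$, hence also on $H^2(\OO_Y)$.

By a \emph{family} over a complex manifold $B$ we mean a $B$-flat coherent sheaf
$F$ on $Y\times B$ whose members $F_b$ have finite projective dimension. We work
locally on $B$. Recall how the Kodaira--Spencer class
$\kappa_F(u)\in\Ext^1(F_b,F_b)$ of $u\in T_bB$ is computed (compare
\cite[\S10.1]{HL}). Take a finite locally free resolution $E^\bullet$ of $F$ and
local frames of its terms. The derivatives along $u$ of the transition matrices
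and of the differentials form a \v Cech $1$-cocycle of the complex
$\mathcal End^\bullet(E_b^\bullet)$, which represents $\kappa_F(u)$. Taking its
trace gives $\Tr\kappa_F(u)=\kappa_{\det F}(u)$. The \emph{trace form} of $F$ is
\[
\sigma_F(u,v)=\int\Tr\big(\kappa_F(u)\circ\kappa_F(v)\big).
\]
It is a holomorphic $2$-form on $B$, algebraic if the family is, and it commutes
with base change.

\begin{lemma}\label{add}
If $0\to F'\to F\to F''\to0$ is an exact sequence of families, then
$\sigma_F=\sigma_{F'}+\sigma_{F''}$.
\end{lemma}

\begin{proof}
Choose surjections $E'\to F'$ and $E''\to F$ from vector bundles. Then
$0\to E'\to E'\oplus E''\to E''\to0$ maps onto the given sequence. Repeating
this with the kernels, we obtain a short exact sequence of finite locally free
resolutions. In frames adapted to it, the cocycle of $\kappa_F(u)$ is block
triangular, and its diagonal blocks are the cocycles of $\kappa_{F'}(u)$ and
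$\kappa_{F''}(u)$. The trace of a product of block triangular matrices is the
sum of the traces of the products of their diagonal blocks.
\end{proof}

Two kinds of families have a trace form which is visibly closed.

\emph{Points.} The skyscraper sheaves $\OO_p$, $p\in Y\setminus D$, form a
family. Its trace form $\varpi$ is a holomorphic $2$-form on the smooth surface
$Y\setminus D$, so it is closed. Since $\iota$ acts as $-1$ on $H^2(\OO_Y)$, we
have $\iota^*\varpi=-\varpi$.

\emph{Line bundles on $Y$.} Such a family $A$ is locally
$A_0\otimes\exp a(b)$ for a holomorphic map $a:B\to H^1(\OO_Y)$. Then $\sigma_A$
is the pullback by $a$ of the constant form $\int x\cup y$. It is therefore
closed, and $\sigma_{A^{-1}}=\sigma_A$.

Let $H$ be the open subscheme of the Hilbert scheme of $Y$ formed by the Cartier
divisors $\Gamma=C\cup C'$ with $C,\ \iota C'\in V$ and $C\cap D=C'\cap D$. A
line bundle $F$ on $\Gamma$, viewed as a sheaf on $Y$, has a locally free
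resolution of length one. The determinant of its differential is an equation of
$\Gamma$, so $\det F=\OO_Y(\Gamma)$. The same holds in families.

\begin{proposition}\label{key}
A family $F$ of line bundles on curves $\Gamma_b\in H$ can be written, locally
on $B$, as $\OO_\Gamma(\sum m_ip_i)$, where $m_i\in\mathbb Z$ and the
$p_i:B\to Y\setminus D$ are holomorphic maps with $p_i(b)\in\Gamma_b$. For every
such expression,
\begin{equation}\label{formula}
\sigma_F+\sigma_{\det F}=\sum m_i\,p_i^*\varpi .
\end{equation}
\end{proposition}

\begin{proof}
Write $F$ as a ratio of two line bundles which are very ample, with vanishing
$H^1$, on a given $\Gamma_b$. General sections of these have simple zeros away
from $D$ and extend to the nearby curves. Their zeros are the $p_i$.

Now apply Lemma \ref{add} to
\[
0\to A(-p_i)\to A\to A|_{p_i}\to0,\qquad
0\to\OO_Y(-\Gamma)\to\OO_Y\to\OO_\Gamma\to0,
\]
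where $A$ is any family of line bundles on the $\Gamma_b$. Locally on $B$ we
have $A|_{p_i}\simeq\OO_{p_i}$, so by the first sequence twisting by $p_i$ adds
$p_i^*\varpi$ to the trace form. In the second sequence the middle family is
constant, so $\sigma_{\OO_\Gamma}=-\sigma_{\OO_Y(-\Gamma)}=-\sigma_{\det F}$.
\end{proof}

Let $\MM\to H$ be the relative Picard scheme of the curves $\Gamma$, with all
bidegrees allowed. It has the involution $\tau(F)=\iota^*F^{-1}$, the inverse
being taken on $\Gamma$. For $u,v\in\Ext^1_Y(F,F)$ put
\begin{gather*}
\sigma(u,v)=\int\Tr(u\circ v),\qquad \eta(u,v)=\int\Tr u\cup\Tr v,\\
\sigma_0=\sigma+\eta,\qquad Nu=\Tr(u)\cdot\id_F .
\end{gather*}
Thus $\sigma_0$ is the left side of \eqref{formula}. The trace is linear over
$H^*(\OO_Y)$, and $\Tr(\id_F)=0$ because $F$ has rank zero on $Y$. Hence
\begin{equation}\label{N}
\sigma_0(u,v)=\sigma(u+Nu,v),\qquad N^2=0 .
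\end{equation}

\begin{theorem}\label{ambient}
With this notation:
\begin{enumerate}
\item $H$ is smooth of dimension $2g+\delta-1=C^2+1$, and $\MM\to H$ is smooth
of the same relative dimension.
\item $\MM$ and $J^d$ are open in the moduli spaces of simple sheaves on $Y$ and
on $S$ respectively.
\item Both $\sigma$ and $\sigma_0$ are symplectic forms on $\MM$, and the fibers
of $\MM\to H$ are Lagrangian for both.
\item $\tau^*\sigma_0=\sigma_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).} Number the points $x_1,\dots,x_\delta$ of $\Delta$, so as to get a
map $V\to D^\delta$ near $C$. Under $\mathcal N_{C/S}\simeq\omega_C(\Delta)$ its
differential becomes the residue map $H^0(\omega_C(\Delta))\to\CC^\delta$, whose
image consists of the vectors with sum zero. In other words, the image is the
kernel of $\sum x_i^*\Res_D(\gamma^{-1})$. This $1$-form on $D^\delta$ is
closed, does not vanish at $\Delta$, and does not depend on $C$. So the germs of
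$V$ at $C$ and at $\iota C'$ map submersively onto the same smooth hypersurface
germ, the integral manifold through $\Delta$. A family of Cartier divisors on
$Y$ is a pair of such families on $S$ and $S'$ which agree on $D$. Hence $H$ is
locally the fiber product of the two submersions, and is smooth of dimension
$2n-(\delta-1)$. The Picard scheme of a family of curves is smooth over the
base, here of relative dimension $h^1(\OO_\Gamma)=2g+\delta-1$.

\textbf{(2).} The sheaves in question are simple, their supports being reduced
and connected. Locally each has a resolution $\OO\xrightarrow{f}\OO$, which lifts
to any flat deformation. So every deformation, over any base, is again a line
bundle on a relative Cartier divisor, and the two moduli functors agree near the
given sheaf.

\textbf{(3).} By (2), $T_F\MM=\Ext^1_Y(F,F)$, and $\sigma$, $\eta$ are the trace
forms of a local universal family and of its determinant. Let $E^\bullet$ be a
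finite locally free resolution of $F$. The complex
$\mathcal End^\bullet(E^\bullet)$ is self-dual by the trace, so $\sigma$ is
nondegenerate by Serre duality on $Y$. By \eqref{N}, so is $\sigma_0$. Since
$\varpi$ and $\eta$ are closed, \eqref{formula} shows that $\sigma_0$ and
$\sigma$ are closed. Along a fiber of $\MM\to H$ the determinant is constant and
each $p_i$ moves in a fixed curve. So $\eta$ and all the $p_i^*\varpi$ vanish on
the fiber, which has half the dimension of $\MM$ by (1).

\textbf{(4).} The involution $\tau$ replaces $\sum m_ip_i$ by
$\sum(-m_i)\,\iota p_i$. As $\iota^*\varpi=-\varpi$, the right side of
\eqref{formula} does not change.
\end{proof}

The next lemma is empty for regular surfaces. It says that the Poisson structure
of $\Pic(S)$ is zero, and is also proved in \cite[\S3.1]{Ra}.

\begin{lemma}\label{zero}
The map $\gamma:H^1(\omega_S)\to H^1(\OO_S)$ is zero.
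\end{lemma}

\begin{proof}
We must show that $H^1(\OO_S)\to H^1(\OO_D)$ is injective, and may assume
$H^1(\OO_S)\neq0$. All plurigenera of $S$ vanish, so $S$ is birationally ruled
by Enriques' theorem \cite[Chapter VI]{Be}. Thus there is a morphism $f:S\to Z$
onto a smooth curve, with general fiber $\PP^1$ and $H^1(\OO_S)=f^*H^1(\OO_Z)$.
By adjunction $D$ has degree $2$ on that fiber. So the normalization
$\widetilde D_1$ of some component of $D$ is a finite cover of $Z$, and already
$H^1(\OO_Z)\to H^1(\OO_{\widetilde D_1})$ is injective.
\end{proof}

The \emph{relative Prym variety} $P^d$ is the fixed locus of $\tau$ in the part
of $\MM$ of bidegree $(d,-d)$. Its points are supported on curves
$C\cup\iota C$. Define $\mu:P^d\to V$ by $\mu(F)=C$, and $\beta:P^d\to J^d$ by
$\beta(F)=F|_C$. Let $\mathbb T\to V$ be the family of tori
$(\CC^*)^\Delta/\CC^*$. A numbering of $\Delta$ identifies its fiber with
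$(\CC^*)^{\delta-1}$.

\begin{theorem}\label{main}
For every $d\in\mathbb Z$:
\begin{enumerate}
\item The fiber $\mu^{-1}(C)$ consists of all the gluings of $L$ with
$\iota^*L^{-1}$ along $\Delta$, for $L\in\Pic^d(C)$, and $\beta$ is a principal
$\mathbb T$-bundle. For $d=0$ the fiber is a connected commutative group of
dimension $n$, and there is an exact sequence
\[
1\to(\CC^*)^\Delta/\CC^*\to\mu^{-1}(C)\xrightarrow{\ \beta\ }\Pic^0(C)\to0,
\]
whose first term consists of the gluings of $\OO_C$ with $\OO_{\iota C}$.
\item $P^d$ is smooth and quasi-projective of dimension $2n=2(g+\delta-1)$. The
restriction of $\sigma$ to $P^d$ is an algebraic symplectic form, and $\mu$ is a
Lagrangian fibration.
\item The map $\beta$ makes $(J^d,\Pi)$ a reduction of $(P^d,\sigma)$, with
$c=\frac12$.
\end{enumerate}
\end{theorem}

Halving the isomorphism $H^2(\OO_Y)\simeq\CC$ in the definition of $\sigma$
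makes $c=1$.

\begin{proof}
\textbf{(1).} A fixed point of $\tau$ restricts to $L$ and $\iota^*L^{-1}$ on
the two components, for some $L$. Conversely, glue these by any isomorphism
$\phi:L|_\Delta\to L^{-1}|_\Delta$. Then $\tau$ replaces $\phi$ by its
transpose, which equals $\phi$ because the fibers are lines. The choices of
$\phi$ form a torsor under $(\CC^*)^\Delta$, and two of them give isomorphic
bundles exactly when they are proportional. A local universal bundle over $J^d$,
trivialized along $\Delta$, trivializes this torsor.

\textbf{(2).} As the fixed locus of an involution, $P^d$ is smooth, and $T_FP^d$
is the $+1$-eigenspace of $\tau_*$. By (1) it is affine over $J^d$, hence
quasi-projective, of dimension $(n+g)+(\delta-1)=2n$. Since $\tau$ preserves
$\sigma_0$, the two eigenspaces of $\tau_*$ are $\sigma_0$-orthogonal, so
$\sigma_0$ is symplectic on $P^d$. Over $P^d$ the family $\det F=\OO_Y(\Gamma)$
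is $\iota$-invariant. For $u,v\in T_FP^d$ the class
$\Tr u\cup\Tr v\in H^2(\OO_Y)$ is therefore $\iota$-invariant, that is, zero.
Thus $\sigma=\sigma_0$ on $P^d$. The fibers of $\mu$ have dimension $n$ and are
isotropic by Theorem \ref{ambient}(3).

\textbf{(3).} The fibers of $\beta$ lie in those of $\mu$, so they are
isotropic. It remains to verify \eqref{crit} at $F\in P^d$. Let $L=F|_S$, and
let $E^\bullet$ be a locally free resolution of $F$ of length one. Its
differential is invertible off $\Gamma$, so its restrictions to $S$ and $S'$
resolve $L$ and $F|_{S'}$. Tensor the map \eqref{ideal} and the restrictions
$\OO_Y\to\OO_S$, $\OO_Y\to\OO_{S'}$ with $\mathcal End^\bullet(E^\bullet)$, and
take hypercohomology. We obtain
\[
\Ext^1_S(L,L\otimes\omega_S)\xrightarrow{\ j\ }\Ext^1_Y(F,F)
\xrightarrow{\,(r,r')\,}\Ext^1_S(L,L)\oplus\Ext^1_{S'}(F|_{S'},F|_{S'}).
\]
By the cocycle description of $\kappa$, the maps $r$ and $r'$ are the
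differentials of $F\mapsto F|_S$ and $F\mapsto F|_{S'}$. In particular
$\beta_*=r$ on $T_FP^d$. The function $(\gamma s,0)$ restricts to $\gamma s$ on
$S$ and to $0$ on $S'$, and its product with $(f,f')$ is $(\gamma sf,0)$. Hence,
already on cocycles,
\begin{equation}\label{three}
rj\alpha=\gamma\alpha,\qquad r'j\alpha=0,\qquad
\sigma(j\alpha,v)=\langle\alpha,rv\rangle .
\end{equation}

For a covector $\alpha$, put $N\alpha=\Tr(\alpha)\cdot\id_L$, where
$\Tr\alpha\in H^1(\omega_S)$. Then $jN=Nj$, and $\gamma N\alpha=0$ by Lemma
\ref{zero}. Let $u=j(\alpha-N\alpha)$. As $N^2=0$, we have $u+Nu=j\alpha$, so
\eqref{N} and \eqref{three} give
\[
ru=\gamma\alpha,\qquad r'u=0,\qquad \sigma_0(u,v)=\langle\alpha,rv\rangle .
\]
Take $\xi=\frac12(u+\tau_*u)\in T_FP^d$. For $v\in T_FP^d$, the invariance of
$\sigma_0$ gives
\[
\sigma(\xi,v)=\sigma_0(\xi,v)=\sigma_0(u,v)=\langle\alpha,\beta_*v\rangle .
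\]
The map $F\mapsto(\tau F)|_S$ factors through $F\mapsto F|_{S'}$, so $r'u=0$
implies $r\tau_*u=0$. Therefore $\beta_*\xi=\frac12\gamma\alpha$, and
\eqref{crit} holds.
\end{proof}

\begin{remark}
If $H^1(\OO_S)=0$, then $H^1(\OO_Y)=0$, and $\eta$ and $N$ drop out of the
proof. In general they are needed: $\tau^*\eta=-\eta$, so
$\tau^*\sigma=\sigma+2\eta$. For example, let $S=Z\times\PP^1$ with $Z$
elliptic, $D=Z\times\{0,\infty\}$, and $C$ very ample. For
$\Gamma=C\cup\iota C$ we have
$H^1(\OO_Y(\Gamma))=H^1(\OO_S(C))\oplus H^1(\omega_S(C))=0$. So
$H^0(\mathcal N_{\Gamma/Y})$ maps onto the plane $H^1(\OO_Y)$, on which the cup
product is nondegenerate, and $\eta\neq0$. The assertion that $\tau$ preserves
$\sigma$, made in the proof of \cite[Theorem 1.2(2)]{BM}, must in this case be
replaced by Theorem \ref{ambient}(4). The statement of their theorem is not
affected.
\end{remark}

\section{Sheaves framed along the anticanonical curve}\label{framed}

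In this section $D$ is smooth and connected, as in \cite[\S2]{BM}, and $\theta$
is a line bundle on $D$. Let $J^\theta$ parametrize the line bundles $G$ on the
curves $C\cup D$, $C\in V$, such that $G|_D\simeq\theta$ and $L=G|_C$ has degree
$d$. These are the gluings of $L$ with $\theta$ along $\Delta$. So
$\pi:J^\theta\to J^d$, $G\mapsto L$, is a principal $\mathbb T$-bundle, and
$J^\theta$ is smooth of dimension $2n$.

As in Theorem \ref{ambient}(2), $\mathfrak M_S$ is near $G$ the relative Picard
scheme of the deformations of $C+D$. Since $H^0(\OO_D)=\CC$, the zero map of
Lemma \ref{zero} is injective. So $S$ is regular, these deformations form a
linear system, and $J^\theta$ is a submanifold of the smooth locus of
$\mathfrak M_S$. Here, unlike in Section \ref{prym}, we use the known fact that
\eqref{poi} satisfies the Jacobi identity \cite{HM2}, \cite{Ra}.

\begin{theorem}\label{fr}
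For $G\in J^\theta$:
\begin{enumerate}
\item $T_GJ^\theta=\Ext^1(G,L(-D))$.
\item $T_GJ^\theta$ is the image of $\gamma:\Ext^1(G,G(-D))\to\Ext^1(G,G)$. Thus
$J^\theta$ is a symplectic leaf of an open subset of $\mathfrak M_S$, with
symplectic form $\Omega(\gamma a,w)=\langle a,w\rangle$.
\item The map $\pi$ makes $(J^d,\Pi)$ a reduction of $(J^\theta,\Omega)$, with
$c=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $\omega_S$ with $\OO_S(-D)$, and use the same letter for a morphism and
its twists. In the exact sequences
\[
0\to L(-D)\xrightarrow{\ i\ }G\to\theta\to0,\qquad
0\to\theta(-\Delta)\to G\xrightarrow{\ \rho\ }L\to0,
\]
both $i\rho$ and $\rho i$ are multiplication by $\gamma$. There are no nonzero
maps between a line bundle on $C$ and one on $D$. Hence $\Hom(G,\theta)$ and
$\Hom(\theta(-\Delta),G)$ are spanned by the images of $\id_G$, while
$\Hom(\theta(-\Delta),L)=0$. By the long exact sequences, the maps
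\begin{equation}\label{inj}
\begin{gathered}
\Ext^1(G,L(-D))\xrightarrow{i_*}\Ext^1(G,G),\\
\Ext^1(L,G)\xrightarrow{\rho^*}\Ext^1(G,G),\qquad
\Ext^1(L,L)\xrightarrow{\rho^*}\Ext^1(G,L)
\end{gathered}
\end{equation}
are injective.

\textbf{(1).} Along $J^\theta$ the quotient $\theta$ of $G$ is constant. So
$T_GJ^\theta$ maps to zero in $\Ext^1(G,\theta)$, and lies in the image of
$i_*$. Both $\Hom(G,L(-D))$ and $\Ext^2(G,L(-D))^*=\Hom(L,G)$ equal
$H^0(\OO_C(-\Delta))=0$. By Riemann--Roch,
$\dim\Ext^1(G,L(-D))=C\cdot(C+D)=2n=\dim J^\theta$.

\textbf{(2).} We have $\gamma=i_*\rho_*$, and
$\rho_*:\Ext^1(G,G(-D))\to\Ext^1(G,L(-D))$ is onto, being Serre dual to the
second map in \eqref{inj}.

\textbf{(3).} Since $\rho$ is defined in families,
$(\pi_*w)\rho=\rho w$ for $w\in T_GJ^\theta$. By the third injection in
\eqref{inj}, this determines $\pi_*w$. For $w=\gamma a=ai\rho$ it gives
$\pi_*w=\rho ai$. For a covector $\alpha$ at $L$, the vector $\xi=i\alpha\rho$
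lies in $T_GJ^\theta$ by (1), and the same rule gives $\pi_*\xi=\gamma\alpha$.
By graded cyclicity of the trace,
\[
\Omega(\xi,w)=-\langle a,\xi\rangle=-\int\Tr(ai\circ\alpha\rho)
=\int\Tr(\alpha\rho\circ ai)=\langle\alpha,\pi_*w\rangle .
\]
This is \eqref{crit}.

For any submersion satisfying \eqref{crit}, with vertical tangent space $K$, the
map $\alpha\mapsto\xi$ is an isomorphism onto $K^\perp$ which takes $\ker\gamma$
onto $K\cap K^\perp$. Applied to $\beta$, whose fibers are isotropic, this gives
$\dim\ker\gamma=\delta-1$. Applied to $\pi$, it then gives
$\dim(K\cap K^\perp)=\delta-1=\dim K$. So the fibers of $\pi$ are isotropic.
\end{proof}

\begin{remark}
This is \cite[Theorem 2.2]{BM}, with the skew self-duality of the tangent space
expressed by $\Omega$. There it is written as a product with values in
$\Ext^2(G,L(-D))$; we avoid that formula because this group vanishes. The
description of the leaf is also a case of \cite[Theorem 3.2]{Ra}.
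\end{remark}

\section{Trivialized line bundles and Higgs bundles}\label{higgs}

Let $D$ be arbitrary again. Let $\widetilde J^d\to J^d$ be the principal
$\mathbb T$-bundle of isomorphism classes of pairs $(L,e)$, where $e$ is a
trivialization of $L|_\Delta$.

\begin{corollary}\label{triv}
The variety $\widetilde J^d$ has a natural symplectic form, and forgetting $e$
makes $(J^d,\Pi)$ its reduction, with $c=1$.
\end{corollary}

\begin{proof}
Glue $L$ to $\iota^*L^{-1}$ by sending $e$ to the dual trivialization. Replacing
$e$ by $te$ multiplies the gluing by $t^{-2}$. So we get a finite \'etale map
$\widetilde J^d\to P^d$ over $J^d$. Pull back $\frac12\sigma$ and apply Theorem
\ref{main}.
\end{proof}

Let $X$ be a smooth projective curve of genus at least $2$ with a nonempty
reduced divisor $\mathbb D$. Let $p:S\to X$ be the total space of
$K_X(\mathbb D)$ completed by a section $D_\infty$. It has the anticanonical
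divisor $D=2D_\infty+p^{-1}(\mathbb D)$. Take for $V$ the smooth spectral curves
of a given degree over $X$ which are unramified over $\mathbb D$. Then
$L\mapsto p_*L$ identifies $J^d$ with an open set of the moduli space of Higgs
bundles with poles on $\mathbb D$, compatibly with the Poisson structures
\cite{BBG}. A trivialization of $L|_\Delta$ amounts to a basis of eigenvectors
for the residue of the Higgs field at each point of $\mathbb D$, as in
\cite{BLP}, \cite{LL}.

Corollary \ref{triv} thus gives the third realization of $J^d$ in \cite{BM},
which is deduced there from a theorem of Lee and Lee \cite{LL}. The statement
quoted in \cite[\S3]{BM} also allows singular spectral curves. These lie outside
$J^d$, and we do not reprove that extension.

\end{document}
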